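\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complete barcodes of semi-algebraic multi-filtrations]{Complete barcodes of semi-algebraic and Vietoris--Rips multi-filtrations}
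\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^n$ be a compact semi-algebraic set and $\ff:S\to\R^p$ a continuous semi-algebraic map. For $p\ge2$ the persistence modules of the sublevel sets of $\ff$ are usually not finitely presented. We show that these modules, and all morphisms between them, are captured exactly by representations of a finite quiver of singly exponential size. In each fixed homological degree, and over a finite field, this gives singly exponential algorithms that decompose such a module into indecomposables and decide whether two of them are isomorphic. We prove that their interleaving distance is algebraic when finite, and that comparing it with a given rational number is NEXP-complete. Finally, we extend the bounds and algorithms to the Vietoris--Rips filtration of $S$, whose complexes are infinite-dimensional and have uncountably many vertices. In particular, compact semi-algebraic sets and compact real analytic Riemannian manifolds have finite Vietoris--Rips barcodes in every degree.
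\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistent homology attaches a diagram of vector spaces to a filtered space. With one parameter, this diagram is classified by its barcode. With several parameters there is no comparable classification by discrete data \cite{CZ}, and much of the literature concerns partial invariants. For filtrations defined by polynomial inequalities, Basu and Karisani \cite{BK2} computed the one-parameter barcode in each fixed degree in singly exponential time. Banerjee and Basu \cite{BB} treated any number $p$ of parameters. They gave a singly exponential description of the persistence module, and an algorithm for a numerical invariant $\mu_\ell$ that reduces to the barcode when $p=1$.

The one-parameter barcode lists the indecomposable summands of a module, decides isomorphism, and determines the interleaving distance. For $p\ge 2$ the results of \cite{BB} do not address these three problems. In this paper we solve the first two in singly exponential time, and we determine the complexity of the third. We then show that the theory also covers Vietoris--Rips filtrations of semi-algebraic sets, although these are not filtrations by semi-algebraic sets.

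\subsection{Multi-persistence modules and complete barcodes}

Fix a field $\kk$ of coefficients for homology. For $y,y'\in\R^p$ write $y\preceq y'$ if $y_i\le y_i'$ for all $i$, and $y\ll y'$ if $y_i<y'_i$ for all $i$. Let $y\vee y'$ be the coordinatewise maximum, and let $\one=(1,\dots,1)$.

A \emph{module} $M$ is a functor from $(\R^p,\preceq)$ to $\kk$-vector spaces. Its structure maps are written $M(y,y'):M_y\to M_{y'}$, and its \emph{rank function} is $(y,y')\mapsto\operatorname{rank}M(y,y')$. Morphisms are arbitrary natural transformations; no definability condition is imposed on them.

\begin{definition}
A \emph{semi-algebraic multi-filtration} is a pair $(S,\ff)$, where $S\subset\R^n$ is compact and semi-algebraic and $\ff:S\to\R^p$ is continuous and semi-algebraic. Its $\ell$-th module is
\[
\PP_{S,\ff,\ell}(y)=\HH_\ell(\{x\in S\mid \ff(x)\preceq y\}),
\]
with structure maps induced by inclusion.
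\end{definition}

A module with finite-dimensional values is a direct sum of indecomposable modules in an essentially unique way \cite{BCB}.

\begin{definition}
The \emph{complete barcode} of such a module is the multiset of isomorphism classes of its indecomposable summands.
\end{definition}

It determines the module up to isomorphism, and for $p=1$ it is the usual barcode.

\begin{definition}[Interleaving distance \cite{Le}]
For $\eps\ge0$ put $M[\eps]_y=M_{y+\eps\one}$. An \emph{$\eps$-interleaving} is a pair of morphisms $\phi:M\to N[\eps]$ and $\psi:N\to M[\eps]$ such that, for all $y$,
\begin{equation}\label{eq:int}
\psi_{y+\eps\one}\,\phi_y=M(y,y+2\eps\one),\qquad
\phi_{y+\eps\one}\,\psi_y=N(y,y+2\eps\one).
\end{equation}
The \emph{interleaving distance} $d_I(M,N)\in[0,\infty]$ is the infimum of the $\eps$ for which an $\eps$-interleaving exists.
\end{definition}

\subsection{Model of computation and complexity}

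A \emph{closed formula} is a disjunction of conjunctions of weak polynomial inequalities. As in \cite{BB}, a multi-filtration is given by closed formulas for $S$ and for the graph of $\ff$. We assume that they involve at most $s$ polynomials, with integer coefficients and degrees at most $d$, where $d\ge2$. Let $L$ be the bit length of the input.

We call a count or a degree \emph{singly exponential} if it is at most
\[
(sd)^{(n+p)^{C}}
\]
for a constant $C$. Bit sizes and running times, measured in the Turing model, are allowed an additional factor $L^{C}$. The constant $C$ is absolute, except that it may depend on $\ell$ and $\kk$ where these are declared fixed.

\subsection{Quantitative results}

\begin{theorem}[Finite quiver model]\label{thm:model}
Let $(S,\ff)$ and $(S',\ff')$ be semi-algebraic multi-filtrations with $p$ parameters. There is a finite quiver of singly exponential size such that the following hold for every $\ell\ge0$ and every field $\kk$.
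\begin{enumerate}[(a)]
\item Each $M\in\{\PP_{S,\ff,\ell},\PP_{S',\ff',\ell}\}$ determines a representation $\rho(M)$ of the quiver, of singly exponential dimension. For any two such modules there is an isomorphism
\[
\Hom(M,N)\cong\Hom(\rho(M),\rho(N)),
\]
and these isomorphisms respect composition.
\item The complete barcode of $\PP_{S,\ff,\ell}$ is finite, of singly exponential cardinality. The level sets of the rank function of each summand have semi-algebraic descriptions of singly exponential size.
\end{enumerate}
\end{theorem}

These bounds do not depend on $\ell$.

\subsection{Algorithmic results}

\begin{theorem}[Decomposition and isomorphism]\label{thm:alg}
Fix $\ell$ and a finite field $\kk$. There are algorithms with singly exponential running time for the following tasks.
\begin{enumerate}[(a)]
\item Compute the complete barcode of $\PP_{S,\ff,\ell}$. Each summand is returned as a quiver representation, together with its multiplicity and formulas for its rank function.
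\item Decide whether $\PP_{S,\ff,\ell}\cong\PP_{S',\ff',\ell}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Interleaving distance]\label{thm:dist}
Let $M=\PP_{S,\ff,\ell}$ and $N=\PP_{S',\ff',\ell}$.
\begin{enumerate}[(a)]
\item One can compute in singly exponential time a finite set $K$ of real algebraic numbers such that $d_I(M,N)\in K\cup\{\infty\}$ for every $\ell$ and every $\kk$.
\item Fix $\ell$ and a finite field $\kk$. Then $d_I(M,N)$ can be computed exactly, and deciding whether $d_I(M,N)\le r$, for a given rational $r\ge0$, is in NEXP.
\item Over any field, it is NEXP-hard to distinguish $d_I(M,N)\le1$ from $d_I(M,N)\ge3$. This holds already for $p=2$, $d=2$ and $\ell=0$.
\end{enumerate}
\end{theorem}

\subsection{Vietoris--Rips multi-filtrations}

Let $S\subset\R^n$ be compact and semi-algebraic, with the Euclidean metric. Let $\mathbf g:S\to\R^{p-1}$ be continuous and semi-algebraic. For a nonempty subset $\sigma\subset S$ put
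\[
w(\sigma)=\bigl(\operatorname{diam}\sigma,\ \sup\nolimits_\sigma g_1,\ \dots,\ \sup\nolimits_\sigma g_{p-1}\bigr)\in\R^p .
\]
Let $\VR_y$ be the abstract simplicial complex of all finite nonempty $\sigma\subset S$ with $w(\sigma)\ll y$, and put $\VV_{S,\mathbf g,\ell}(y)=\HH_\ell(\VR_y)$. For $p=1$ this is the open Vietoris--Rips filtration. For $p=2$ it is the function-Rips bifiltration.

\begin{theorem}[Semi-algebraic model of Vietoris--Rips persistence]\label{thm:vr}
For every $\ell$ there is a semi-algebraic multi-filtration $(S^*,\ff^*)$, with $S^*\subset\R^{(\ell+2)(n+1)+p}$, such that
\[
\VV_{S,\mathbf g,\ell}(y)\cong\varinjlim_{y'\ll y}\PP_{S^*,\ff^*,\ell}(y')
\]
naturally in $y$. Theorems~\ref{thm:model}, \ref{thm:alg} and \ref{thm:dist}(a),(b) hold for the modules $\VV_{S,\mathbf g,\ell}$ in each degree $\ell$ separately, with $n+p$ replaced by $(\ell+2)(n+p)$ in the bounds.
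\end{theorem}

\begin{corollary}\label{cor:vr}
Let $\ell\ge0$.
\begin{enumerate}[(a)]
\item The Vietoris--Rips barcode in degree $\ell$ of a compact semi-algebraic set defined over $\mathbb Q$ is finite, and its finite endpoints are algebraic. Over a finite field it can be computed exactly.
\item The same holds for every round unit sphere with its geodesic metric, except that it is the cosines of the endpoints that are algebraic.
\item Every compact connected real analytic Riemannian manifold has a finite Vietoris--Rips barcode in degree $\ell$.
\end{enumerate}
\end{corollary}

\begin{remark}[Scope]
As in \cite{BK2,BB}, the algorithms are singly exponential only for fixed $\ell$. The degree enters in one step, the call to (A3) below. Unlike those papers we work over $\R$ rather than over an arbitrary real closed field, because we use the compactness of arcs.
\end{remark}

\section{Background, significance and prior work}

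\subsection{Algorithmic semi-algebraic geometry}

Triangulating a semi-algebraic set by cylindrical decomposition costs time doubly exponential in the number of variables. A long line of work, presented in \cite{BPR}, obtains singly exponential algorithms for particular invariants. For homology in a fixed degree such algorithms are known for sets \cite{BK1}, for maps and zigzag diagrams \cite{BK3}, and for filtrations \cite{BK2,BB}. We use the simplicial replacement algorithm of \cite{BK1}. We do not use the results of \cite{BB}.

\subsection{Significance of Theorems~\ref{thm:model}, \ref{thm:alg} and \ref{thm:dist}}

Existing algorithms for decomposing multi-parameter modules \cite{DX,DJK} start from a finite presentation. Semi-algebraic modules rarely have one. For example, the module of a disk filtered by its two coordinates has a generator at every point of a quarter circle. Approximation by finitely presented modules does not settle the matter, since arbitrarily small perturbations can change the decomposition \cite{BS}. Even given a description of all the structure maps, as in \cite{BB}, a morphism still has an unknown matrix at every point of $\R^p$. Theorem~\ref{thm:model} reduces these unknowns to singly exponentially many.

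Theorem~\ref{thm:dist}(c) shows where singly exponential algorithms stop. Unless $\mathrm{EXP}=\mathrm{NEXP}$, none of them approximates the interleaving distance within a factor smaller than $3$.

\subsection{Significance of Theorem~\ref{thm:vr}}

The Vietoris--Rips barcode of a compact space is the limit of the barcodes of its finite samples \cite{CdSO}. In general it can have infinitely many bars in one degree. It is known completely for the circle \cite{AA}, and in ranges of scales for some other spaces, including ellipses \cite{AAR} and spheres \cite{LMO}. We know of no earlier proof of finiteness in each degree, even for the round $2$-sphere.

Both restrictions in Corollary~\ref{cor:vr} are needed. The circle has a bar in every odd degree \cite{AA}, so the degree must be fixed. With non-strict inequalities, ellipses acquire uncountably many bars of length zero \cite{AAR}, so the open filtration must be used.

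\subsection{Prior work}

Kashiwara and Schapira \cite{KS} interpret persistence modules as constructible sheaves, and Miller \cite{Mi} and Waas \cite{Wa} study their encodings by finite posets. The finiteness of the decomposition is to be expected from that work, and our use of local systems follows \cite{KS}. What is new in Theorems~\ref{thm:model} and \ref{thm:alg} is the singly exponential model and the algorithms. The slicing in Lemma~\ref{lem:graph} is modelled on roadmap algorithms \cite[Chapters 15, 16]{BPR}.

For finitely presented modules, Lesnick \cite{Le} reduced interleavings to quadratic equations, and Bjerkevik, Botnan and Kerber \cite{BBK}, building on \cite{BjB}, proved NP-hardness with the same gap of $3$. We borrow from \cite{BjB,BBK} the problem of inverting a matrix with prescribed zeros, the padding of rectangular instances, and the encoding by sums of upset modules. Here we realize exponentially large instances by polynomially many quadratic inequalities.

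The joins in Section~\ref{sec:vr} are finite-dimensional relatives of the metric thickenings of \cite{AAF}. Those infinite-dimensional spaces were shown in \cite{AMMW} to have the same persistence diagrams as Vietoris--Rips complexes.

\section{Proofs of Theorems~\ref{thm:model} and \ref{thm:alg}}

We first find a hypersurface off which the module is a local system. A morphism is then a flat section subject to locally constant equations. Flatness can be tested on a finite graph, and each equation can be tested at one point of each connected component of its domain.

\subsection{Algorithmic preliminaries}

We use the following known algorithms. The first three are singly exponential in their own input, and a bounded number of compositions preserves this.

\begin{enumerate}
\item[(A1)] Listing the realizable sign conditions of a family of polynomials, and eliminating a bounded number of blocks of quantifiers. Bit sizes grow by at most a singly exponential factor \cite[Chapters 13, 14]{BPR}.
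\item[(A2)] Computing formulas for the connected components of a semi-algebraic set, an algebraic point in each component, and a semi-algebraic arc in the set between two given points of one component \cite[Chapter 16]{BPR}.
\item[(A3)] Simplicial replacement \cite{BK1}. Fix $\ell$. Given closed formulas for bounded sets $T_1,\dots,T_m\subset\R^k$, it computes a simplicial complex with subcomplexes $K_1,\dots,K_m$ such that the diagrams
\[
I\mapsto\HH_\ell\Bigl(\bigcup_{i\in I}T_i\Bigr)\quad\text{and}\quad I\mapsto\HH_\ell\Bigl(\bigcup_{i\in I}K_i\Bigr)
\]
are isomorphic. Its complexity is $(msd)^{k^{O(\ell+1)}}$.
\item[(A4)] Decomposing a quiver representation into indecomposables, and testing two representations for isomorphism. Over a fixed finite field both take polynomial time \cite{CIK}.
\end{enumerate}

The next lemma supplies the closed formulas required by (A3). It follows the usual proof of the finiteness theorem \cite[Section 2.7]{BCR}.

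\begin{lemma}\label{lem:closed}
Given a quantifier-free formula for a compact set $T$, one can compute a closed formula for $T$ in singly exponential time.
\end{lemma}

\begin{proof}
Let $\sigma$ be a realizable sign condition on the polynomials of the formula whose realization misses $T$. Put
\[
a=\sum_{\sigma(P)=0}P^2,\qquad b=\prod_{\sigma(P)\ne0}\sigma(P)P .
\]
On the compact set $T\cap\{\sigma(P)P\ge0\text{ for all }P\}$, every zero of $a$ is a zero of $b$. By the effective {\L}ojasiewicz inequality \cite{So}, $b^e\le ca$ on this set, for positive integers $e,c$ with $e$ and the bit size of $c$ singly exponential. They can be found by search using (A1), with $c$ a power of $2$. The clause
\[
(ca-b^e\ge0)\ \vee\bigvee_{\sigma(P)\neq0}(\sigma(P)P\le0)
\]
holds on $T$ and fails on the realization of $\sigma$. So the conjunction of these clauses defines $T$. To obtain a closed formula, list the realizable sign conditions that satisfy the conjunction and relax their strict inequalities.
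\end{proof}

\begin{lemma}\label{lem:fib}
Let $P\in\Z[T,U_1,\dots,U_m]$ be nonzero. One can compute in singly exponential time a finite set $K(P)\subset\R$ such that the projection $T:\{P\ne0\}\to\R$ is a trivial bundle over each interval of $\R\setminus K(P)$.
\end{lemma}

\begin{proof}
Identify $\{P\neq0\}$ with the closed smooth hypersurface $V=\{ZP=1\}$ in $\R^{m+2}$. Let $K(P)$ be the set of $c$ such that for every $\eta>0$ some $u\in V$ satisfies
\[
|T(u)-c|<\eta\quad\text{and}\quad (1+|u|)\,|\nabla_VT(u)|<\eta .
\]
This is the set of generalized critical values of $T|_V$, which is finite \cite{KOS,JK}. It is computed by (A1). Over a compact interval missing $K(P)$, the vector field $\nabla_VT/|\nabla_VT|^2$ has at most linear growth. Its flow therefore exists across the interval and trivializes the projection.
\end{proof}

\subsection{Topological preliminaries}

Let $\Delta$ be a nonzero polynomial on $\R^p$, and put $G=\{\Delta\ne0\}$.

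\begin{definition}
A module $M$ with finite-dimensional values is \emph{$\Delta$-regular} if:
\begin{enumerate}
\item[(R1)] $M(y,y')$ is invertible whenever the box $\{z\mid y\preceq z\preceq y'\}$ lies in $G$;
\item[(R2)] for all $y$ and all $v\gg0$, the map $M(y,y+\delta v)$ is invertible for all sufficiently small $\delta>0$.
\end{enumerate}
\end{definition}

Regularity passes to direct summands, and it persists when $\Delta$ is multiplied by a nonzero polynomial.

Let $X\subset\R^{n+p}$ be the graph of $\ff$, and put
\[
X_y=\{x\in X\mid x_{n+i}\le y_i\text{ for }1\le i\le p\},
\]
so that $\PP_{S,\ff,\ell}(y)=\HH_\ell(X_y)$.

\begin{proposition}\label{prop:disc}
One can compute in singly exponential time a nonzero $\Delta\in\Z[Y_1,\dots,Y_p]$, of singly exponential degree, such that $\PP_{S,\ff,\ell}$ is $\Delta$-regular for all $\ell$ and $\kk$.
\end{proposition}

\begin{proof}
By relaxing realizable sign conditions, write $X=\bigcup_\alpha\bigcap_{P\in\mathcal P_\alpha}\{P\ge0\}$ with singly exponentially many $\alpha$. Using (A1), find an integer $R$ with $|x|\le R$ on $X$. With $u_+=\max(u,0)$, put
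\[
\Phi_y(x)=\prod_\alpha\sum_{P\in\mathcal P_\alpha}(-P(x))_+^3+(|x|^2-R^2)_+^3+\sum_{i=1}^p(x_{n+i}-y_i)_+^3 .
\]
This function is nonnegative, $C^2$ in $(x,y)$, nonincreasing in $y$, and proper in $x$ uniformly in $y$. Its zero set is $X_y$. Both $\Phi$ and its gradient are given by polynomials of singly exponential degree on each of singly exponentially many sign conditions.

Let $\Sigma$ be the set of $(y,c)$ such that $c>0$ is a critical value of $\Phi_y$, and put $Z=\{y\mid(y,0)\in\overline\Sigma\}$. A $C^1$ semi-algebraic function has finitely many critical values, so $\dim\Sigma\le p$. Since $Z\times\{0\}\subset\overline\Sigma\setminus\Sigma$, we have $\dim Z<p$. Compute a quantifier-free formula for $Z$ by (A1), and let $\Delta$ be the product of the nonzero polynomials in it. As $Z$ has empty interior, $\Delta$ vanishes on $Z$.

To prove (R1), let the box $B$ between $y$ and $y'$ lie in $G$. By compactness there is $\eta>0$ such that no $\Phi_z$ with $z\in B$ has a critical value in $(0,\eta]$. Put $N_z=\{\Phi_z\le\eta\}$. The gradient flow retracts $N_z$ onto $\{\Phi_z\le\eta'\}$ for any $0<\eta'\le\eta$. For small $\eta'$ that set retracts by deformation onto $X_z$, by the triangulation theorem for semi-algebraic functions. Hence $X_z\subset N_z$ is a homotopy equivalence.

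Let $z$ run over the segment from $y$ to $y'$. By Ehresmann's theorem, the sets $N_z$ are the fibers of a trivial bundle $W$ over this segment. They all lie in $N_{y'}$, so forgetting $z$ defines a map $W\to N_{y'}$. It is the identity on the last fiber, and hence is a homotopy equivalence. So its restriction to the first fiber, the inclusion $N_y\subset N_{y'}$, is a homotopy equivalence too. The same then holds for $X_y\subset X_{y'}$.

For (R2), the sets $X_{y+\delta v}$ are the sublevel sets of the continuous semi-algebraic function $\max_i(x_{n+i}-y_i)/v_i$ on $X$. By the triangulation theorem they retract by deformation onto $X_y$ for small $\delta$.
\end{proof}

\subsection{Morphisms of regular modules}

Let $M$ be $\Delta$-regular. For $y,z$ in an open box $B\subset G$, identify $M_y$ with $M_z$ by
\[
M(z,b)^{-1}M(y,b),
\]
where $b\in B$ is any upper bound of $y$ and $z$. This does not depend on $b$, since both maps factor through $y\vee z$. The identifications are therefore transitive on $B$ and independent of $B$. They make the spaces $M_y$, $y\in G$, into a local system $\mathcal L_M$.

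Put
\[
\Pi=\{(y,y')\in G\times G\mid y\ll y'\}.
\]
The maps $M(y,y')$ form a morphism between the two pullbacks of $\mathcal L_M$ to $\Pi$. Indeed, nearby pairs $(y,y')$ and $(z,z')$ each form a commutative square with $(y\vee z,\,y'\vee z')$.

Fix an integer vector $v\gg0$ at which the top homogeneous part of $\Delta$ is nonzero. Its entries can be taken at most $\deg\Delta+1$. Every line in direction $v$ meets $\{\Delta=0\}$ in a finite set.

\begin{proposition}\label{prop:hom}
Let $M,N$ be $\Delta$-regular. Restriction to $G$ is a bijection from $\Hom(M,N)$ to the set of morphisms of local systems $\phi:\mathcal L_M\to\mathcal L_N$ such that
\begin{equation}\label{eq:nat}
N(y,y')\,\phi_y=\phi_{y'}\,M(y,y')\qquad\text{for all }(y,y')\in\Pi .
\end{equation}
It suffices to check \eqref{eq:nat} at one point of each connected component of $\Pi$.
\end{proposition}

\begin{proof}
A natural transformation commutes with the identifications above and satisfies \eqref{eq:nat}. Conversely, let $\phi$ be as in the statement. For $y\in\R^p$ put $y_\delta=y+\delta v$. For small $\delta>0$ we have $y_\delta\in G$, and (R2) lets us define
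\[
\bar\phi_y=N(y,y_\delta)^{-1}\,\phi_{y_\delta}\,M(y,y_\delta).
\]
By \eqref{eq:nat}, this is independent of small $\delta$, and it equals $\phi_y$ when $y\in G$. Naturality for $y\preceq y'$ follows from \eqref{eq:nat} at $(y_\delta,y'_{2\delta})$. Every natural transformation extending $\phi$ satisfies the displayed formula, so the extension is unique.

Finally, the difference of the two sides of \eqref{eq:nat} is a section of a local system on $\Pi$. If it vanishes at a point, it vanishes on the component of that point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

The components of $G$ need not be simply connected, so we must account for monodromy.

\begin{definition}
A \emph{test graph} for $G$ is a finite set of points of $G$, called vertices, together with finitely many semi-algebraic arcs in $G$ joining vertices, with the following property. For every local system on $G$, each choice of values at the vertices that is parallel along the arcs extends to a unique global section.
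\end{definition}

A test graph has a vertex in every component of $G$. It remains a test graph if we add a new vertex joined by an arc to an old one.

\begin{lemma}\label{lem:graph}
A test graph for $G$ of singly exponential size, with algebraic vertices, can be computed from $\Delta$ in singly exponential time.
\end{lemma}

\begin{proof}
We use induction on $p$; the case $p=0$ is trivial. Write $G(I)$ for the part of $G$ where $y_1\in I$. Apply Lemma~\ref{lem:fib} with $T=Y_1$. Let $c_1<\dots<c_r$ be the points of $K(\Delta)$, and let $I_0,\dots,I_r$ be the complementary intervals. Choose a rational $t_i\in I_i$ and compute a test graph for the slice $G(\{t_i\})$. The inclusion of this slice in $G(I_i)$ is a homotopy equivalence.

In each component of each $G(\{c_i\})$ choose a point $a$, and add it as a vertex. Let $I$ be either of $I_{i-1}$ and $I_i$. Since $G$ is open, $a$ lies in the closure of a component of $G(I)$, and that component contains a vertex. Use (A2) to join $a$ to such a vertex by an arc in $G(I)\cup\{a\}$. Do this for both choices of $I$.

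Now take values at the vertices that are parallel along all arcs. By induction they extend uniquely over each slice, and hence over each $G(I_i)$. Every point of $G(\{c_i\})$ is the center of a ball in $G$ that meets each of the two adjacent sets $G(I)$ in a half-ball. So each of the two sections extends over $G(\{c_i\})$. Because of the new arcs, both extensions take the prescribed value at every chosen point $a$. They therefore agree on every component of $G(\{c_i\})$, and the sections glue.

Let $D=\max(2,\deg\Delta)$. Substituting a rational number for a variable does not increase the degree. Each level of the recursion multiplies the number of subproblems and their bit sizes by $D^{p^{O(1)}}$, and there are $p$ levels. The total size and cost are thus singly exponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\Delta$ be the product of the polynomials given by Proposition~\ref{prop:disc} for the two filtrations. Choose a pair $(y,y')$ in each component of $\Pi$. Take a test graph that has all these points $y,y'$ among its vertices, and orient its arcs.

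Define a quiver $\mathsf Q$ on these vertices. It has one arrow for each arc, and one arrow $y\to y'$ for each chosen pair. For a $\Delta$-regular module $M$, let $\rho(M)$ assign the space $M_y$ to a vertex $y$, parallel transport in $\mathcal L_M$ to an arc, and $M(y,y')$ to a chosen pair.

Apply the test graph property to the local system $\Hom(\mathcal L_M,\mathcal L_N)$. By Proposition~\ref{prop:hom}, the linear functor $\rho$ is fully faithful on $\Delta$-regular modules. The size of $\mathsf Q$ is singly exponential, and so is the sum of the Betti numbers of each $X_y$ \cite[Chapter 7]{BPR}. This proves (a).

In particular $\operatorname{End}(M)\cong\operatorname{End}(\rho(M))$. Direct sum decompositions on either side correspond to systems of orthogonal idempotents in this algebra. So $\rho$ matches the indecomposable summands of $M$ with those of $\rho(M)$, and there are at most $\dim\rho(M)$ of them.

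Let $M'$ be a summand. It is $\Delta$-regular, so its rank function is constant on each component $\Pi_j$ of $\Pi$. The value there is the rank of the corresponding arrow of $\rho(M')$. By (R2), the rank function has the same value on
\begin{equation}\label{eq:cells}
\{(y,y')\mid y\preceq y'\text{ and }(y+\delta v,\,y'+2\delta v)\in\Pi_j\text{ for all small }\delta>0\}.
\end{equation}
These sets partition the set of comparable pairs, and (A1) and (A2) give singly exponential descriptions of them. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

For a compact semi-algebraic set $A\subset\R^p$, put
\[
E_A=\{(x,z)\mid z\in A,\ x\in X_z\}.
\]
Write $E_y$ for $E_{\{y\}}$. To each arrow $y\to y'$ of $\mathsf Q$ we attach a set $A$: the arc in $G$ if the arrow comes from the test graph, and the straight segment from $y$ to $y'$ otherwise.

\begin{lemma}\label{lem:arrow}
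The map $\HH_\ell(E_{y'})\to\HH_\ell(E_A)$ is invertible, and $\rho(\PP_{S,\ff,\ell})$ assigns to the arrow the composite
\[
\HH_\ell(E_y)\longrightarrow\HH_\ell(E_A)\cong\HH_\ell(E_{y'}).
\]
\end{lemma}

\begin{proof}
For a segment, sliding $z$ to $y'$ retracts $E_A$ onto $E_{y'}$, and the claim follows.

For an arc in $G$, cut it into finitely many subarcs $A'$, each lying in an open box contained in $G$. Let $b$ be an upper bound of $A'$ in that box. By (R1), the inclusion $E_{A'}\subset X_b\times A'$ is a homology isomorphism, in all degrees, on each fiber over $A'$. By the Leray spectral sequences of the two proper projections to $A'$, it is a homology isomorphism. Hence, for every $z\in A'$, both maps in
\[
\HH_*(X_z)\to\HH_*(E_{A'})\to\HH_*(X_b)
\]
are invertible. This proves the claim for $A'$, by the definition of the local system. The Mayer--Vietoris sequence then gives it for $A$.
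\end{proof}

\begin{algorithm}[Complete barcode of a semi-algebraic multi-filtration]\label{alg:main}
\leavevmode

\noindent\textbf{Input:} closed formulas for $S$ and for the graph of $\ff$.

\noindent\textbf{Output:} as in Theorem~\ref{thm:alg}(a).

\noindent\textbf{Procedure:}
\begin{enumerate}[1.]
\item Compute $\Delta$ by Proposition~\ref{prop:disc}, and $\mathsf Q$ by Lemma~\ref{lem:graph} and (A2).
\item Using Lemma~\ref{lem:closed}, compute closed formulas for the sets $E_y$ and $E_A$ attached to the vertices and arrows of $\mathsf Q$.
\item Apply (A3) once, to all these sets together. Compute $\rho(\PP_{S,\ff,\ell})$ by linear algebra, using Lemma~\ref{lem:arrow}.
\item Decompose this representation by (A4), and group the isomorphic summands.
\item Return the summands, their multiplicities, and their ranks on the sets \eqref{eq:cells}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
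Algorithm~\ref{alg:main} is correct by the proof of Theorem~\ref{thm:model} and Lemma~\ref{lem:arrow}. Step 3 receives singly exponentially many formulas of singly exponential size in $n+2p$ variables. So for fixed $\ell$ every step is singly exponential.

For (b), run Steps 1--3 for both filtrations with a common $\Delta$ and $\mathsf Q$, and compare the two representations by (A4). Since $\rho$ is fully faithful, they are isomorphic exactly when the modules are.
\end{proof}

\section{Proof of Theorem~\ref{thm:dist}}

\subsection{Algebraicity and the upper bound}

Let $\Delta$ be a polynomial given by Proposition~\ref{prop:disc} that serves for both filtrations. Then $M$, $N$, $M[\eps]$ and $N[\eps]$ are all regular for
\[
\Delta_\eps(Y)=\Delta(Y)\,\Delta(Y+\eps\one).
\]

\begin{proof}[Proof of Theorem~\ref{thm:dist}(a)]
Consider the sets
\begin{align*}
G^1&=\{(y,\eps)\mid \eps>0,\ y\in G,\ y+\eps\one\in G\},\\
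G^2&=\{(y,\eps)\in G^1\mid y+2\eps\one\in G\},\\
\Pi^1&=\{(y,y',\eps)\mid (y,\eps),(y',\eps)\in G^1,\ y\ll y'\}.
\end{align*}
Each is a union of components of the complement of a hypersurface. Apply Lemma~\ref{lem:fib} with $T=\eps$ to these three hypersurfaces. Let $K$ be the union of $\{0\}$ and the three resulting finite sets.

Let $I$ be an interval of $(0,\infty)\setminus K$, and suppose $(\phi,\psi)$ is an $\eps_0$-interleaving with $\eps_0\in I$. On $G^1$ we have local systems with stalks $\Hom(M_y,N_{y+\eps\one})$ and $\Hom(N_y,M_{y+\eps\one})$. The morphisms $\phi$ and $\psi$ give sections of them on the fiber over $\eps_0$. Since $G^1$ is trivial over $I$, these sections extend over all of $I$.

The equations \eqref{eq:nat} for $\phi$ and $\psi$ say that certain sections of local systems on $\Pi^1$ vanish. The equations \eqref{eq:int} say the same on $G^2$. These sections vanish on the fibers over $\eps_0$, and those fibers meet every component lying over $I$. So they vanish over $I$.

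Fix $\eps\in I$. By Proposition~\ref{prop:hom} for $\Delta_\eps$, the extended sections define morphisms $M\to N[\eps]$ and $N\to M[\eps]$. By the same proposition for $\Delta_\eps(Y)\Delta(Y+2\eps\one)$, they satisfy \eqref{eq:int} at every $y\in\R^p$.

Thus interleavings exist for all $\eps\in I$ or for none. The set of $\eps$ for which they exist is upward closed, so its infimum lies in $K\cup\{\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(b)]
Choose a rational $\eps>r$ of singly exponential bit size with $(r,\eps]\cap K=\emptyset$. By (a), $d_I(M,N)\le r$ if and only if there is an $\eps$-interleaving.

Choose a point $z$ in each component of the fiber of $G^2$ over $\eps$. Build the quiver for $\Delta_\eps$ so that all the points $z$ and $z+\eps\one$ are among its vertices. For each filtration, perform Steps 2 and 3 of Algorithm~\ref{alg:main} on the following sets together:
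\begin{itemize}
\item the vertices and arrows of the quiver;
\item their translates by $\eps\one$;
\item the segments from $z$ to $z+2\eps\one$.
\end{itemize}
This gives, in consistent bases, the representations of $M$, $N$, $M[\eps]$ and $N[\eps]$, and the right-hand sides of \eqref{eq:int} at the points $z$.

As in (a), it suffices to impose \eqref{eq:int} at these points. An $\eps$-interleaving is therefore the same as a solution over $\kk$ of an explicit, singly exponential system of linear and bilinear equations. Guessing a solution puts the problem in NEXP. Exhaustive search at one rational point of each interval of $(0,\infty)\setminus K$ computes $d_I(M,N)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(c)]
We reduce from the following NEXP-complete tiling problem \cite[Chapter 20]{Pa}. The input consists of a set of tiles with horizontal and vertical compatibility relations, a corner tile, and a number $m$ in unary. The question is whether the $2^m\times2^m$ square can be tiled with the given tile in its corner.

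\smallskip
\emph{Step 1: clauses.}
Take a Boolean variable $(c,t)$ for each cell $c$ and tile $t$. For each cell, take a \emph{positive} clause saying that it carries at least one allowed tile. For each incompatible pair of tiles on adjacent cells, take a \emph{negative} clause saying that one of the two variables is false. These clauses are satisfiable exactly when there is a tiling. Distinct positive clauses share no variable, and a positive and a negative clause share at most one.

\smallskip
\emph{Step 2: matrices.}
Let the index $i$ range over the clauses. Let the index $k$ range over the variables and over the ordered pairs of distinct negative clauses. Consider matrices $A=(A_{ik})$ and $B=(B_{ki})$ over $\kk$ with the following zero patterns.
\begin{itemize}
\item $A_{ik}$ may be nonzero only if $k$ is a variable of $i$ or a pair $(i,j)$.
\item $B_{kj}$ may be nonzero only if $k$ is a variable of $j$ or a pair $(i,j)$.
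\end{itemize}
We claim that $AB=\mathrm{Id}$ is solvable exactly when the clauses are satisfiable.

Suppose $AB=\mathrm{Id}$. Each clause $i$ has a variable $k(i)$ with $A_{i,k(i)}B_{k(i),i}\ne0$. If $i$ is positive and $j$ is negative, the sum $(AB)_{ij}=0$ has at most one term, so $k(i)\ne k(j)$. Make the variables $k(i)$ with $i$ positive true, and all others false. This satisfies every clause.

Conversely, given a satisfying assignment, let $k(i)$ be a variable through which clause $i$ is satisfied, and put $A_{i,k(i)}=B_{k(i),i}=1$. If $k(i)=k(j)$ with $i\ne j$, then both clauses are negative. In that case put $A_{i,(i,j)}=1$ and $B_{(i,j),j}=-1$. With all other entries zero, $AB=\mathrm{Id}$.

Next we make the matrices square. Encode both index sets as subsets of $\{0,1\}^a$, with $a$ polynomial in the input size, and let $i$ and $k$ range over all of $\{0,1\}^a$. For clauses $i$, keep the rules above. For the other $i$, leave row $i$ of $A$ and column $i$ of $B$ unconstrained.

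A square solution restricts to a rectangular one. Conversely, given a rectangular solution, extend it by zeros at the new indices $k$, and complete the columns of $B$ by a basis of $\ker A$. The resulting square matrix is invertible, and its inverse extends $A$. Let $\alpha(i,k)$ and $\beta(k,i)$ be the statements that $A_{ik}$ and $B_{ki}$ may be nonzero. Both are computable in polynomial time.

\smallskip
\emph{Step 3: modules.}
Identify $\{0,1\}\times\{0,1\}^a$ with the integers $0\le u<2^{a+1}$. Define functions $g_i$ and $h_k$ of $u$ by
\[
\begin{array}{lll}
u=(0,i'):& g_i(u)=0\text{ if }i=i',\text{ else }2;& h_k(u)=1\text{ if }\beta(k,i'),\text{ else }3;\\[2pt]
u=(1,k'):& h_k(u)=0\text{ if }k=k',\text{ else }2;& g_i(u)=1\text{ if }\alpha(i,k'),\text{ else }3.
\end{array}
\]
For $1\le\eps<3$ we then have
\begin{equation}\label{eq:gh}
g_i+\eps\ge h_k\iff\beta(k,i),\qquad h_k+\eps\ge g_i\iff\alpha(i,k).
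\end{equation}

For any one of these functions $h$, let $\Gamma_h\subset\R^2$ be the polygonal line through the points $(4u+h(u),\,-4u+h(u))$. Along it, the first coordinate strictly increases and the second strictly decreases. Put $U_h=\Gamma_h+\R^2_{\ge0}$. Then $U_h+\eps\one\subset U_{h'}$ if and only if $h+\eps\ge h'$.

Let $\kk_h$ be the module equal to $\kk$ on $U_h$, with identity maps, and zero elsewhere. A morphism $\kk_h\to\kk_{h'}[\eps]$ is determined by a scalar, its value at large $y$. This scalar can be nonzero exactly when $h+\eps\ge h'$. Put
\[
M=\bigoplus_i\kk_{g_i},\qquad N=\bigoplus_k\kk_{h_k}.
\]
By \eqref{eq:gh}, for $1\le\eps<3$ an $\eps$-interleaving of $M$ and $N$ is exactly a pair of mutually inverse matrices with the zero patterns of Step 2. So $d_I(M,N)\le1$ if there is a tiling, and $d_I(M,N)\ge3$ otherwise.

\smallskip
\emph{Step 4: a filtration of polynomial size.}
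We realize $M$; the construction for $N$ is the same. Take a polynomial-size circuit of NAND gates computing $(i,u)\mapsto g_i(u)$. Let $W\subset\{0,1\}^q$ be the set of vectors of values of all its wires, one vector for each input $(i,u)$. The set $W$ is defined by polynomially many quadratic equations. The numbers $u$ and $g_i(u)$ are recovered from $\omega\in W$ by linear forms $u(\omega)$ and $g(\omega)$.

Let $S$ be the set of $(\omega,\omega^-,\omega^+,t)\in[0,1]^{3q+1}$ that satisfy one of two conditions:
\begin{enumerate}[(i)]
\item $\omega\in W$;
\item $\omega^-$ and $\omega^+$ lie in $W$ and have the same input $i$, while $u(\omega^+)=u(\omega^-)+1$ and $\omega=(1-t)\omega^-+t\omega^+$.
\end{enumerate}
Put $\ff=(4u(\omega)+g(\omega),\,-4u(\omega)+g(\omega))$. Both $S$ and the graph of $\ff$ have closed formulas of polynomial size and degree $2$.

Condition (i) defines disjoint cubes, one for each $(i,u)$. Condition (ii) defines disjoint segments joining consecutive cubes with the same $i$. The interiors of the segments miss the cubes, because $\omega$ is not a $0/1$ vector there. So $S$ has one component $S_i$ for each $i$, and $\ff$ maps $S_i$ onto $\Gamma_{g_i}$ with connected fibers.

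The part of $\Gamma_{g_i}$ below a point $y$ is connected, and it is nonempty exactly when $y\in U_{g_i}$. Since $S_i$ is compact, the same holds for the preimage of this part in $S_i$. Hence $\PP_{S,\ff,0}\cong M$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:vr} and Corollary~\ref{cor:vr}}\label{sec:vr}

Fix $\ell$ and put $m=\ell+2$. For a nonempty compact set $A\subset S$, let
\[
J(A)=\Bigl\{(t_1,t_1x_1,\dots,t_m,t_mx_m)\Bigm| x_i\in A,\ t_i\ge0,\ \textstyle\sum_i t_i=1\Bigr\}\subset\R^{m(n+1)} .
\]
This is the join of $m$ copies of $A$, so its reduced homology vanishes in degrees at most $\ell$ \cite{Mil}. For $z\in J(S)$, put $\supp z=\{x_i\mid t_i>0\}$, and let
\[
J_y=\{z\in J(S)\mid w(\supp z)\preceq y\}.
\]

\begin{proposition}\label{prop:join}
There is an isomorphism $\HH_\ell(\VR_y)\cong\varinjlim_{y'\ll y}\HH_\ell(J_{y'})$, natural in $y$.
\end{proposition}

\begin{proof}
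We use the acyclic carrier theorem for augmented chain complexes, with carriers that are acyclic in degrees at most $\ell$. Its inductive proof then gives chain maps in degrees at most $\ell+1$, and chain homotopies in degrees at most $\ell$.

First choose a chain map $\beta$ from the simplicial chains of the full simplex on $S$ to the singular chains of $J(S)$, carried by $\sigma\mapsto J(\sigma)$. A chain of $\VR_y$ has finitely many simplices, so $\beta$ sends it into $J_{y'}$ for some $y'\ll y$. Thus $\beta$ induces maps
\[
\beta_y:\HH_\ell(\VR_y)\longrightarrow\varinjlim_{y'\ll y}\HH_\ell(J_{y'}),
\]
which are natural in $y$. We show that they are bijective.

Define $\kappa:J(S)\to J(S)$ by replacing each $t_i$ with $(t_i-\frac1{2m})_+$ and rescaling the weights to have sum $1$. This is well defined because some $t_i\ge1/m$, and it is continuous. Interpolating the weights linearly gives a homotopy from the identity to $\kappa$. It does not enlarge supports, so it preserves every $J_{y'}$.

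Fix $y'\ll y''\ll y$. By uniform continuity there is $\delta>0$ such that, whenever $w(\sigma)\preceq y'$, the closed $\delta$-neighborhood of $\sigma$ in $S$ has $w\preceq y''$. Each $z_0\in J_{y'}$ has an open neighborhood on which $\supp\kappa(z)$ stays within distance $\delta$ of $\supp z_0$. Indeed, near $z_0$ the map $\kappa$ discards the indices with $t_i(z_0)=0$, and the remaining $x_i$ vary continuously.

Call a singular simplex $\tau$ of $J_{y'}$ \emph{small} if it lies in one of these neighborhoods. Small simplices span a subcomplex that computes $\HH_*(J_{y'})$. For small $\tau$, let $A_\tau$ be the closure of the union of the sets $\supp\kappa(z)$, with $z$ in the image of $\tau$. Then $w(A_\tau)\preceq y''$, and passing to a face of $\tau$ can only shrink $A_\tau$. So the full simplex on $A_\tau$ is an acyclic subcomplex of $\VR_y$. Choose a chain map $\alpha$ from small chains to chains of $\VR_y$ carried by these full simplices.

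\emph{Surjectivity.} Both $\beta\alpha$ and the chain map induced by $\kappa$ are carried by $\tau\mapsto J(A_\tau)\subset J_{y''}$. They therefore induce the same map $\HH_\ell(J_{y'})\to\HH_\ell(J_{y''})$, and this is the map induced by inclusion. Hence the image of $\beta_y$ contains the image of $\HH_\ell(J_{y'})$, for every $y'\ll y$.

\emph{Injectivity.} Let $c$ be an $\ell$-cycle of $\VR_y$ with $\beta c=\partial e$ in some $J_{y'}$, where $y'\ll y$. After increasing $y'$, we may assume $w(\sigma)\preceq y'$ for all $\sigma$ in the finite complex $F$ generated by $c$. Let $\mathrm{Sd}$ be an iterate of barycentric subdivision that makes $e$ small, and also $\beta\sigma$ for every $\sigma\in F$.

If $\tau$ lies in $J(\sigma)$, then $A_\tau\subset\sigma$. So on $F$ the chain map $\alpha\,\mathrm{Sd}\,\beta$ is carried by the closed simplices of $F$, as is the identity. Hence $c$ is homologous to
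\[
\alpha\,\mathrm{Sd}\,\beta c=\partial(\alpha\,\mathrm{Sd}\,e),
\]
which is a boundary in $\VR_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vr}]
We may assume that $S$ is nonempty. Choose an integer $R$ with $w(S)\preceq R\one$, and put
\[
S^*=\{(z,y)\mid z\in J_y,\ y\preceq R\one\},\qquad \ff^*(z,y)=y .
\]
Each coordinate of $z\mapsto w(\supp z)$ is bounded and lower semicontinuous, so $S^*$ is compact. It is defined by an existential formula in $O(m(n+p))$ variables. By (A1) and Lemma~\ref{lem:closed}, a closed formula for it can be computed within the stated bound.

Consider the sublevel set of $\ff^*$ at $y$. Moving the second coordinate linearly to the coordinatewise minimum of $y$ and $R\one$ shows that the projection of this set to $J_y$ is a homotopy equivalence. These projections commute with inclusions. Proposition~\ref{prop:join} now gives the first assertion.

For a $\Delta$-regular module $M$, put $M^-_y=\varinjlim_{y'\ll y}M_{y'}$. For small $\delta>0$ the points $y-\delta v$ lie in $G$. By (R1), applied along short pieces of this ray, the structure maps between these points are invertible. Hence $M^-_y\cong M_{y-\delta v}$ for small $\delta$, and $M^-$ agrees with $M$ on $G$.

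A morphism $M^-\to N^-$ is therefore determined by its restriction to $G$. That restriction commutes with the structure maps, so by Proposition~\ref{prop:hom} it comes from a unique morphism $M\to N$. Thus $M\mapsto M^-$ is fully faithful on regular modules. It also commutes with shifts and finite direct sums. So decompositions, isomorphisms and interleavings of the modules $M^-$ correspond exactly to those of the modules $M$.

Finally, the rank of $M^-(y,y')$ equals that of $M(y-2\delta v,\,y'-\delta v)$ for small $\delta$. This replaces \eqref{eq:cells} in the description of the rank functions. The remaining assertions follow by applying Theorems~\ref{thm:model}, \ref{thm:alg} and \ref{thm:dist} to $(S^*,\ff^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vr}]
Part (a) is the case $p=1$ of Theorem~\ref{thm:vr}. By (R1), the finite endpoints are roots of $\Delta$, and the bars can be read from the rank function. Part (b) follows because geodesic distance $\theta$ on the unit sphere corresponds to Euclidean distance $2\sin(\theta/2)$.

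For (c), embed the manifold analytically in some $\R^n$. Its Riemannian distance is continuous and subanalytic \cite{Ta}. Proposition~\ref{prop:join} and the construction of $(S^*,\ff^*)$ use only the continuity of the metric, apart from the claim that $S^*$ is semi-algebraic. In the present case $S^*$ is compact and definable in the o-minimal structure $\R_{\mathrm{an}}$.

Consequently each sublevel set of $\ff^*$ has finite-dimensional homology, and $\ff^*$ is trivial over the intervals complementary to a finite set \cite[Chapters 8, 9]{vdD}. The structure maps of $\PP_{S^*,\ff^*,\ell}$ are invertible within each of these intervals. Hence its barcode is finite, and so is the Vietoris--Rips barcode.
\end{proof}

\end{document}
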